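\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Eu}{\mathrm{Eu}}

\begin{document}

\title{\bf A bound on the dimension of symplectic varieties fibered over weighted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Several recent constructions give singular symplectic varieties with a Lagrangian fibration over a weighted projective space whose largest weight occurs only once. We bound the dimension of such a variety, provided that this weight is at least twice the others or that the discriminant misses a specified coordinate point. The bound depends only on the number of primes dividing the degree of the polarization of the fibers. For a principal polarization with nodal degenerations, the dimension is less than 535. Once the number of primes is bounded, these varieties therefore form finitely many deformation classes, all dimensions taken together.
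\end{abstract}

\section*{Introduction}
A primitive symplectic variety will mean a normal projective variety $X$ with $H^1(X,\mathcal O_X)=0$, whose smooth locus carries a single holomorphic 2-form up to a scalar, this form being nondegenerate and extending to a resolution. The notion covers the projective irreducible symplectic manifolds and V-manifolds \cite{Fujiki}, as well as the symplectic factors in the singular decomposition theorem \cite{HP}.

The known smooth examples fall into two infinite series \cite{Beauville} and two sporadic classes, due to O'Grady. Engel and Marquand \cite{EM} have announced that there is no other one with $b_2\geq5$. Their approach, like that of Fu, Wang and Zheng \cite{FWZ1,FWZ2} to the second Betti number, goes through a Lagrangian fibration over $\PP^n$.

Much less is known for singular varieties. Engel, Filipazzi, Greer, Mauri and Svaldi \cite{EFGMS} proved that those with a Lagrangian fibration form finitely many deformation classes \emph{in each fixed dimension}. Two new features appear here. The first is that the polarization of the fibers can be more complicated. The relative Prymian of Markushevich and Tikhomirov \cite{MT} has fibers of type $(1,2)$, and Menet \cite{Menet} showed that its dual fibration is the Prymian of another K3 surface. The second is that the base can be singular. The 42-dimensional variety of Liu, Liu and Xu \cite{LLX} is fibered over $\PP(1^{15},2^6,3)$. Carini \cite{Carini} constructed varieties fibered over $\PP(1^n,2)$ for $2\leq n\leq 10$, with $b_2=n+14$; the first of them is of Nikulin type, like the Prymian of \cite{MT}.

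In these singular bases the largest weight occurs only once. It is natural to ask whether such examples are sporadic, or whether they are the first terms of infinite series. A continuation of Carini's series, in particular, would give unbounded second Betti numbers.

We will prove that they are sporadic. Consider a Lagrangian fibration $X\to\PP(a_0,\dots,a_n)$ with $a_0\leq\dots\leq a_{n-1}<a_n$. Assume that $a_n\geq2a_{n-1}$, or that the discriminant misses the point $(0:\dots:0:1:0)$. This holds for the fibrations of \cite{Carini} and \cite{LLX}. If the degree of the polarization of the fibers has $r$ distinct prime factors, then Theorem \ref{main} gives
$$\dim X+\rk T_X\leq 2^rC,$$
where $T_X$ is the transcendental lattice and $C$ is an absolute constant. The singularities of $X$, the types of the singular fibers and the size of the weights are arbitrary. For a principal polarization with nodal degenerations we get
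$$\dim X+\rk T_X<535,$$
the number 535 being the integer part of $e^{2\pi}$. Together with \cite{EFGMS}, this leaves finitely many deformation classes for each $r$, with no restriction on the dimension. The condition $a_{n-1}<a_n$ cannot be dropped, as Beauville's series show.

The idea is to find a pencil of rational curves in the base along which the cohomology of the fibration has $h^{2,0}=2$. One of the two forms is the symplectic form, and the other generates a variation of Hodge structure of K3 type. This variation has degree at most one, but the number of its degenerations grows with $n$. A theta series bounds this number independently of the rank. The use of cohomology along rational curves comes from \cite{FWZ1,FWZ2}, where the curves are the lines of $\PP^n$ and the variable part has finite monodromy.

In the first section we will estimate the periods of a Lagrangian fibration. In the second section we will prove the inequality that we need for variations of K3 type, using Kudla's Green function \cite{Kudla} and a theorem of Regev and Stephens-Davidowitz \cite{RS}. In the third section we will construct the pencil and study its degenerations. In the fourth section we will deal with non-principal polarizations by passing to partial duals of the fibration, and prove the bound.

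\section{The periods of a Lagrangian fibration}\label{periods}
Let $X$ be a primitive symplectic variety of dimension $2n\geq4$, with symplectic form $\sigma$, and let $\widetilde X$ be a resolution. We denote by $T_X$ the smallest rational Hodge substructure of $H^2(\widetilde X,\Q)$ containing $\sigma$. It is simple, and no proper rational subspace of it contains $\sigma$ in its complexification.

Let $B=\PP(a_0,\dots,a_n)$, with $a_0\leq\dots\leq a_n$ and any $n$ of the weights coprime. Let $\pi:X\to B$ be a Lagrangian fibration, that is, a surjective morphism whose general fiber $F$ is a Lagrangian abelian variety in the smooth locus of $X$. We choose a dense open set $B^\circ\subset B_{reg}$ over which $\pi$ is smooth.

On $B^\circ$ we have the variation of Hodge structure $\V=R^1\pi_*\Q$. An ample class on $X$ gives it a polarization $\langle\ ,\ \rangle$, by which we identify cohomology and homology. We normalize it to be integral and primitive on $H_1(F,\Z)$, of type $(d_1,\dots,d_n)$. We denote by $r$ \emph{the number of distinct primes dividing} $d_n$. The \emph{discriminant} $\Delta$ is the union of the prime divisors of $B$ around which $\V$ has nontrivial monodromy.

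\begin{defi}\label{adm}
The fibration $\pi$ will be called admissible if $a_{n-1}<a_n$ and one of the following conditions holds:
\begin{itemize}
\item[(a)] $a_n\geq 2a_{n-1}$;
\item[(b)] $a_n<2a_{n-1}$ and, for some choice of weighted coordinates, the point $(0:\dots:0:1:0)$ is not on $\Delta$.
\end{itemize}
It will be called nodal if the polarization is principal and the monodromy around each component of $\Delta$ has the form $x\mapsto x\pm\langle x,\delta\rangle\delta$, with $\delta$ primitive in $H_1(F,\Z)$.
\end{defi}

Every fibration over $\PP(1^n,m)$, $m\geq2$, satisfies (a). The fibration of \cite{LLX} satisfies (b): if $f=0$ is the fixed cubic fourfold and $l$ is a general linear form, then the cubic fivefold $f+t^2l=0$ is smooth.

Contraction with $\sigma$ defines a $\V$-valued holomorphic 1-form $\theta$ on $B^\circ$. It is closed because $\sigma$ is closed, and it identifies the tangent bundle with the Hodge bundle $F^1$. We write $\|\ \|$ for Hodge norms. We use the same letters $\V$, $\theta$, $\Delta$ for the pullbacks to $\C^{n+1}\setminus\{0\}$. There the kernel of $\theta$ is spanned by the Euler field $\Eu=\sum a_ix_i\partial_i$.

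\begin{lemme}\label{lower}
For each compact subset of $\C^{n+1}\setminus\{0\}$ there is $c>0$ such that, at its points lying over $B^\circ$, every tangent vector $\xi$ satisfies
$$\|\theta(\xi)\|\geq c\,\dist(\xi,\C\,\Eu).$$
\end{lemme}
\begin{proof}
We must show that a local holomorphic 1-form $\alpha$ annihilating $\Eu$ has locally bounded dual norm. Suppose first that $\alpha=df$, with $f$ a holomorphic function on an open set of $B_{reg}$. The Hamiltonian vector field of $f\circ\pi$ is a derivation of $\mathcal O_X$, since $X$ is normal. Hence its length for a Fubini--Study metric is bounded over compact sets. On a smooth fiber this field is translation invariant, and the invariant form representing the polarization is the average of the translates of the Fubini--Study form. So $\|df\|^2$ is, up to a constant, the average of the squared length of the field, and it is locally bounded.

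This proves the claim outside an analytic subset of codimension two. The bundle $F^1$ has semipositive curvature, so $\log\|\alpha\|$ is plurisubharmonic. It therefore extends across that subset, and is locally bounded above.
\end{proof}

\begin{lemme}\label{upper}
\begin{itemize}
\item[(i)] If $\xi$ is a local holomorphic vector field on $B_{reg}$, then $\|\theta(\xi)\|^2$ is locally integrable.
\item[(ii)] The pullback of $\theta$ to a complete curve meeting $B^\circ$ is square integrable.
\item[(iii)] Let $\PP^1_t\times\C_\beta\to B$ be an algebraic morphism whose image meets $B^\circ$. If it contracts the curve $t=0$, then
$$\int_{|t|\leq1}\int_{\C}\|\theta(\partial_\beta)\|^2\,\frac{|d\beta|^2}{1+|\beta|}\,\frac{|dt|^2}{|t|^2}<\infty.$$
If it contracts the curve $t=\infty$, the same holds over $|t|\geq1$.
\end{itemize}
\end{lemme}
\begin{proof}
Let $S$ be a smooth projective variety of dimension $k$, with a rational map to $B$ whose image meets $B^\circ$. Let $Y$ be a smooth projective model of the pulled back family, with morphisms to $S$ and $\widetilde X$, and let $\omega$ be the pullback to $Y$ of the Fubini--Study form. For a local $(k-1)$-form $\mu$ on $S$, the measure $\|\theta\wedge\mu\|^2$ is a constant times the direct image of
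$$\sigma\wedge\mu\wedge\overline{\sigma\wedge\mu}\wedge\omega^{n-1}.$$
This gives (i) and (ii).

For (iii) we take $S=\PP^1\times\PP^1$ and $\mu=dt/t$, and we arrange that the divisor of $t$ on $Y$ has simple normal crossings. The form $\sigma\wedge\mu$ has logarithmic poles, and its residue along a component $D$ is a multiple of $\sigma_{|D}$.

If $D$ is mapped to a point of $B$, then $\sigma_{|D}=0$, by the following argument of Matsushita \cite{Mat}. The sheaf $R^2\pi_*\mathcal O_X$ is torsion free \cite{Kollar}, because $X$ has rational singularities and trivial canonical sheaf. The section of this sheaf defined by $\overline\sigma$ vanishes generically, so it vanishes. Hence $\overline\sigma$ restricts to zero in $H^2(D,\mathcal O_D)$.

So in the region considered, the only poles lie over $\beta=\infty$. The factor $(1+|\beta|)^{-1}$ makes them integrable.
\end{proof}

We now describe $\theta$ near a general point of $\Delta$. This is essentially known (see \cite{HO} and \cite{BS} for smooth $X$), but we need a precise form. Let $u$ be a local equation of $\Delta$, let $M$ be the local monodromy, $N$ the logarithm of its unipotent part, and $V_1=\im(M-1)$.

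\begin{prop}\label{local}
One of the following holds.
\begin{itemize}
\item $M$ is unipotent and $\dim V_1=1$. In this case we set $\gamma=1$.
\item $\dim V_1=2$, the fiber of $\V$ is the orthogonal sum of $V_1$ and $\ker(M-1)$, and the eigenvalues of $M$ on $V_1$ are $e^{\pm2\pi i\gamma}$, with $\gamma\in\{\frac16,\frac14,\frac13,\frac12,\frac23,\frac34,\frac56\}$.
\end{itemize}
The exponent $\gamma$ can be chosen so that, for every vector field $\xi$ transverse to $\Delta$ and every nonzero rational $x\in V_1\cap\ker N$,
\begin{equation}\label{asym}
\langle\theta(\xi),x\rangle=u^{\gamma-1}(c+o(1)),\qquad c\neq0.
\end{equation}
If $\xi$ is tangent to $\Delta$, then $\langle\theta(\xi),x\rangle$ is bounded.
\end{prop}
\begin{proof}
Let $\mathcal V^\alpha$ be the decreasing filtration by Deligne extensions, for which $u\nabla_{\partial_u}$ has the single eigenvalue $\alpha$ on $\mathrm{gr}^\alpha$, and let $E^\alpha=F^1\cap\mathcal V^\alpha$. By Schmid's theorems \cite{Schmid}, $E=E^{>-1}$ is the sheaf of locally square integrable sections of $F^1$. Moreover the $\mathrm{gr}^\alpha E$, for $-1<\alpha\leq0$, give the limit Hodge filtration on the generalized eigenspaces of $M$. Lemmas \ref{lower} and \ref{upper} (i) say that $\theta$ is an isomorphism from the tangent bundle onto $E$.

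Complete $u$ to coordinates $(u,z_2,\dots,z_n)$. As $\theta$ is closed,
$$u\nabla_{\partial_u}\theta(\partial_{z_j})=u\nabla_{\partial_{z_j}}\theta(\partial_u)\in\mathcal V^{>0}.$$
Hence $\theta(\partial_{z_j})$ lies in $E^0$, and its class in $\mathrm{gr}^0E$ is killed by $N$. These $n-1$ classes are independent in $E/uE$, which has rank $n$.

Suppose that $E=E^0$. Then $M$ is unipotent. In weight one we have $\im N=N(F^1)$, so this image is the line spanned by the limit of $N\theta(\partial_u)$. This gives (\ref{asym}) with $\gamma=1$.

Otherwise $E/E^0=\mathrm{gr}^{\gamma-1}E$ has rank one, for some $0<\gamma<1$, and it is generated by $\theta(\partial_u)$. Then $N$ vanishes on the unipotent part. The remaining part $V_1$ is rational of dimension two, whence the list of exponents. The limit Hodge line in $V_1$ is not real if $N=0$, and is not $\ker N$ if $N\neq0$. So it pairs nontrivially with $x$, which gives (\ref{asym}). The last assertion follows from $\theta(\xi)\in E^0$.
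\end{proof}

\section{The variations of K3 type}\label{K3}
In this section $\W$ is a polarized rational variation of Hodge structure of weight two, with $h^{2,0}=1$, on the complement of a finite set in the line $\C_\beta$. The polarization $(\ ,\ )$ is negative on the real $(1,1)$-classes. We are given a monodromy invariant lattice $L$ on which it is integral, and a holomorphic generator $\eta$ of $F^2$. We set $\|\eta\|^2=(\eta,\overline\eta)$ and assume that
\begin{equation}\label{growth}
\|\eta\|^2\geq\frac{c}{1+|\beta|^2},\qquad c>0.
\end{equation}
For a real vector $v$ we put
$$R(v)=\frac{2\,|(v,\eta)|^2}{\|\eta\|^2},$$
so that its Hodge norm is given by $\|v\|^2=2R(v)-(v,v)$.

\begin{lemme}\label{gauss}
For every complex vector $\zeta$ of type $(1,1)$,
$$\sum_{v\in L}\left(4\pi|(v,\zeta)|^2-\|\zeta\|^2\right)e^{-\pi\|v\|^2}\leq0.$$
\end{lemme}
\begin{proof}
We may assume that $\zeta$ is real. For a lattice or a coset $S$, let $m(S)$ be the mean of $(v,\zeta)^2$ over $S$, with weights $e^{-\pi\|v\|^2}$. Let $L^\vee\supset L$ be the dual lattice for $(\ ,\ )$. The Euclidean dual of $L$ is the image of $L^\vee$ by the Weil operator, which is an isometry preserving $\zeta$ up to sign. So the Poisson formula gives
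$$m(L)+m(L^\vee)=\|\zeta\|^2/2\pi.$$

Now let $\rho(x)=\sum_{v\in L}e^{-\pi\|v+x\|^2}$. The main theorem of \cite{RS}, valid for every Euclidean lattice, states that
$$\rho(x)^2\rho(y)^2\leq\rho(0)^2\rho(x+y)\rho(x-y).$$
Letting $y$ tend to $0$ in the direction $\zeta$, we see that $\partial_\zeta^2\log\rho$ is minimal at the origin. This means that the variance of $(v,\zeta)$ on any coset of $L$ is at least $m(L)$. Hence $m(L)\leq m(L^\vee)$, and so $m(L)\leq\|\zeta\|^2/4\pi$.
\end{proof}

Let $K$ be the local system of real vectors $v$ for which $(v,\eta)$ vanishes identically. It is negative definite. Let $P=L\cap K$, and let $E_1(x)=\int_x^\infty e^{-s}\,ds/s$. If the period map of $\W$ is constant we set $G=0$. Otherwise we set
$$G=\frac1{\vartheta}\sum_{v\in L\setminus P}e^{\pi(v,v)}E_1(2\pi R(v)),\qquad \vartheta=\sum_{p\in P}e^{\pi(p,p)}.$$
The terms are Kudla's Green functions \cite{Kudla}. Grouping $p$ with $-p$, we find $\sum_{p\in P}e^{\pi(v+p,v+p)}\geq\vartheta e^{\pi(v,v)}$. So for a nonconstant period map,
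\begin{equation}\label{minor}
G\geq\sum_{v\in S}e^{\pi(v,v)}E_1(2\pi R(v))
\end{equation}
whenever the elements of $S\subset L$ are distinct and nonzero modulo $P$. In both cases we define, for $\beta_0\in\C$,
$$\psi=G+\log\|\eta\|^2,\qquad \nu(\beta_0)=\liminf_{\beta\to\beta_0}\frac{\psi(\beta)}{-\log|\beta-\beta_0|^2}.$$

\begin{prop}\label{mass}
The numbers $\nu(\beta_0)$ are nonnegative, and their sum is at most $1$.
\end{prop}
\begin{proof}~
\begin{itemize}
\item Step 1: \emph{The series converges in $L^1_{loc}$}

Assume that the period map is not constant. The sum of the unitary isotypic components of $\W_\C$ is a subvariation with locally constant Hodge decomposition \cite{Deligne}. It cannot contain $\eta$, so it has type $(1,1)$, and it is equal to $K_\C$. In particular $K$ is defined over a number field. Fix a base point. By Liouville's inequality, there is an exponent $A$ such that $\dist(v,K)\geq c\|v\|^{-A}$ for $v\in L\setminus P$.

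On a small disc around this point, the functions $(v,\eta)$ lie in a finite-dimensional space. On the unit sphere of that space, the integral of $|\log|f||$ is bounded. Since $E_1(x)\leq e^{-x}\log(1+1/x)$, the integral over the disc of the term of index $v$ is $O(e^{-c'\|v\|^2})$ for some $c'>0$.

\item Step 2: \emph{The function $\psi$ is superharmonic}

Write $\partial=\partial/\partial\beta$, and let $\zeta$ be the $(1,1)$-component of $\partial\eta$. Away from the zeros of $(v,\eta)$ we have
$$\partial\overline\partial\log\|\eta\|^2=-\frac{\|\zeta\|^2}{\|\eta\|^2},\qquad \partial\log R(v)=\frac{(v,\zeta)}{(v,\eta)},\qquad \partial\overline\partial\log R(v)=\frac{\|\zeta\|^2}{\|\eta\|^2}.$$
The first identity settles the case $G=0$. The other two give
$$\partial\overline\partial\left(e^{\pi(v,v)}E_1(2\pi R(v))\right)\leq\frac{4\pi|(v,\zeta)|^2-\|\zeta\|^2}{\|\eta\|^2}\,e^{-\pi\|v\|^2}$$
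as distributions, with equality away from the zeros. For $v\in P$ we have $(v,\zeta)=0$, so the right-hand sides for $v\in P$ add up to $-\vartheta\|\zeta\|^2/\|\eta\|^2$. Lemma \ref{gauss} then gives $\partial\overline\partial G\leq\|\zeta\|^2/\|\eta\|^2$, that is, $\partial\overline\partial\psi\leq0$.

\item Step 3: \emph{Conclusion}

Since $G\geq0$, (\ref{growth}) gives $\psi\geq-\log(1+|\beta|^2)-O(1)$. Hence $\psi$ extends to a superharmonic function on $\C$. By Jensen's formula its Riesz measure has total mass at most 1, if we give mass 1 to that of $-\log|\beta|^2$. The number $\nu(\beta_0)$ is the mass of the point $\beta_0$.
\end{itemize}
\end{proof}

\textbf{Remark}: The series of Lemma \ref{gauss} is the theta series of Kudla and Millson \cite{KM}, evaluated at the fixed point $\tau=i$ of $\tau\mapsto-1/\tau$. Evaluation at this point is also the method of Hellerman's bound in conformal field theory \cite{Hellerman}. What matters for us is that neither the rank nor the discriminant of $L$ appears.

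\section{Construction of a variation of K3 type}\label{construction}
From now on $\pi$ is admissible. We set
$$w=\max(a_{n-1},a_n/2)<a_n.$$

\subsection{Cohomology along a rational curve}
Let $\ell:\C_t\to\C^{n+1}\setminus\{0\}$ be a polynomial map, $\ell(t)=(x_i(t))$, whose image in $B$ is a curve meeting $B^\circ$. We say that $\ell$ has \emph{weight} $\mu>0$ if the functions $x_i(t)t^{-a_i/\mu}$ have finite limits at infinity, not all zero. Let $j:\ell^\circ\hookrightarrow\PP^1$ be the part of $\C_t$ lying over $B^\circ$, and
$$H(\ell)=H^1(\PP^1,j_*\V)=\im\left(H^1_c(\ell^\circ,\V)\to H^1(\ell^\circ,\V)\right).$$
By Zucker's theorem \cite{Zucker}, this is the weight two part of $H^1(\ell^\circ,\V)$. It is polarized by the cup product, and $H^{2,0}(\ell)$ is the space of square integrable holomorphic 1-forms with values in $F^1$, with its $L^2$ norm.

The simple Hodge structure $T_X$ restricts to zero on the general fiber. So restriction gives a morphism $T_X\to H(\ell)$, which sends $\sigma$ to $\theta_{|\ell}$. This form is nonzero and square integrable. Hence $T_X\subset H(\ell)$.

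\begin{lemme}\label{hodge}
If $\ell$ has weight $\mu$, then
$$\dim H^{2,0}(\ell)\leq1+\sum_{i=0}^n\left(\lceil a_i/\mu\rceil-1\right).$$
\end{lemme}
\begin{proof}
By Lemma \ref{lower}, an element of $H^{2,0}(\ell)$ can be written $\theta(\sum f_i\partial_i)\,dt$ with entire functions $f_i$. The vector $(f_i)$ is unique up to an entire multiple of $\Eu$. Choose an index $k$ such that $x_kt^{-a_k/\mu}$ has a nonzero limit, and put $g=f_k/(a_kx_k)$. There is a unique choice of $(f_i)$ for which $g=g_1/t+O(t^{-2})$ at infinity.

The action of $t^{-1/\mu}\in\C^*$ brings $\ell(t)$ into a compact set. So Lemma \ref{lower} gives, for large $t$,
$$\Big\|\theta\Big(\sum f_i\partial_i\Big)\Big\|\geq c\sum_i|f_i-ga_ix_i|\,|t|^{-a_i/\mu}.$$
If $g_1=0$, it follows that each $f_it^{-a_i/\mu}$ is square integrable at infinity. Then $f_i$ is a polynomial of degree less than $a_i/\mu-1$. As $g_1=0$ is one linear condition, the result follows.
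\end{proof}

We fix a general point $p=(p_0,\dots,p_n)$ of $\C^{n+1}$, and consider the \emph{vertical line}
$$\ell_{\mathrm v}(t)=(p_0,\dots,p_{n-1},t).$$
It meets $\Delta$ transversally at general points. Let $\delta_D$ be the number of these points on a component $D$ of $\Delta$, and let $\delta_\Delta=\sum\delta_D$. The vertical line has weight $a_n$, so $\dim H^{2,0}(\ell_{\mathrm v})=1$.

\begin{prop}\label{vertical}
We have $2n+\rk T_X\leq2\delta_\Delta$. If $\pi$ is nodal, then $2n+\rk T_X\leq\delta_\Delta$.
\end{prop}
\begin{proof}
We first show that $\V$ has no invariant on $\ell_{\mathrm v}^\circ$. It is enough to do so for almost all $p$. Let $x$ be a rational flat section. Its Hodge norm is constant by the theorem of the fixed part. So the functions $g_i=\langle\theta(\partial_i),x\rangle$ are locally square integrable, and hence entire. By Lemma \ref{upper} (ii), $g_n$ is square integrable on $\C$. For $i<n$ we apply Lemma \ref{upper} (iii) with $\beta=p_i$, and we find that $g_i/t$ is square integrable at infinity. So all the $g_i$ vanish. The real vector $x$ is then orthogonal to $F^1$, so it is zero.

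It follows that $j_*\V$ has neither $H^0$ nor $H^2$. Its Euler characteristic gives
$$\rk T_X\leq\dim H(\ell_{\mathrm v})=\sum_{t\in\PP^1}\rk(M_t-1)-4n,$$
where $M_t$ is the local monodromy. The point at infinity contributes at most $2n$. By Proposition \ref{local} each point of $\Delta$ contributes at most 2, and it contributes 1 in the nodal case.
\end{proof}

\subsection{Definition of $\W$}
According to the two cases of Definition \ref{adm}, we consider the following pencil of curves through $p$, with parameter $\beta\in\C$:
$$\begin{array}{ll}
(a)&\ell_\beta(t)=(p_0,\dots,p_{n-2},\ p_{n-1},\ p_n+\beta t+t^2),\\[2pt]
(b)&\ell_\beta(t)=(p_0,\dots,p_{n-2},\ p_{n-1}+t,\ p_n+\beta t).
\end{array}$$
These curves have weight $w$. Since $a_{n-1}\leq w<a_n\leq2w$, Lemma \ref{hodge} gives $\dim H^{2,0}(\ell_\beta)\leq2$. They define a morphism $\PP^1_t\times\C_\beta\to B$ which contracts both $t=0$ and $t=\infty$.

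Outside a finite set of values of $\beta$, the $H(\ell_\beta)$ form a polarized variation of Hodge structure, in which $T_X$ is constant. We define
$$\W=T_X^\perp,\qquad \eta_\beta=\theta(\partial_n)\,dt.$$

\begin{prop}\label{W}
The variation $\W$ has $h^{2,0}=1$. The form $\eta$ is a holomorphic generator of $F^2\W$, and it satisfies (\ref{growth}).
\end{prop}
\begin{proof}
We have $\partial_\beta=t\partial_n$. So Lemma \ref{upper} (iii) reads
\begin{equation}\label{L2}
\int_\C\|\eta_\beta\|^2\,\frac{|d\beta|^2}{1+|\beta|}<\infty.
\end{equation}
In particular $\eta_\beta\in H^{2,0}(\ell_\beta)$ for almost all $\beta$. The periods of $\eta_\beta$ on compact cycles are holomorphic in $\beta$, so its class is a holomorphic section of $F^2$. By Fatou's lemma, $\eta_\beta$ is square integrable wherever the variation is defined.

The function $(\eta_\beta,\overline\sigma)$ is holomorphic and bounded by a constant times $\|\eta_\beta\|$. By (\ref{L2}) it is entire, and then zero. Since $\eta$ has type $(2,0)$, it is orthogonal to all of $T_X$.

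Finally, for $|t|\leq\epsilon/(1+|\beta|)$ the point $\ell_\beta(t)$ stays in a small neighborhood of $p$, on which $\|\theta(\partial_n)\|$ is bounded below. Integrating over this disc gives (\ref{growth}). So $\eta$ never vanishes, and it spans $F^2\W$ because $\dim H^{2,0}(\ell_\beta)\leq2$.
\end{proof}

\subsection{The degenerations of $\W$}
We say that $\beta_0$ is a \emph{tangency} with a component $D$ of $\Delta$ if $\ell_{\beta_0}$ passes through a general point of $D$ at which $\partial_n$ is transverse to $D$, and if the local equation of $D$ pulls back to
\begin{equation}\label{tangent}
u=(\text{unit})\cdot(t^2-s).
\end{equation}
Here $s$ is a local coordinate centered at $\beta_0$, and $t$ has been translated by a function of $s$.

\begin{lemme}\label{count}
Each component $D$ has at least $(a_n/w)\,\delta_D$ tangencies. They can be chosen pairwise distinct as $D$ varies.
\end{lemme}
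\begin{proof}
In case (a), a point $t=y$ of $\ell_{\mathrm v}\cap D$ gives the two tangencies $\beta^2=4(p_n-y)$, and $a_n/w=2$.

In case (b), let $\Gamma$ be the section of $D$ by the plane $x_i=p_i$, $i\leq n-2$, with its vertical lines removed. We write $(z,y)=(x_{n-1},x_n)$. On the normalized completion of $\Gamma$, the function $z$ has degree $\delta_D$. Consider a pole of $z$, of order $k$. There $y$ has a pole of order $k'\geq ka_n/a_{n-1}$, since otherwise the branch would tend to $(0:\dots:0:1:0)$ in $B$. The function
$$h=y-(z-p_{n-1})\frac{dy}{dz}$$
is asymptotic to $(1-k'/k)y$, so it also has a pole of order $k'$. Hence $\deg h\geq(a_n/a_{n-1})\delta_D$.

The solutions of $h=p_n$ are the points whose tangent passes through $p$. For general $p_n$ they are simple and avoid any given finite set, and none of these tangents is a multiple tangent of the plane section of $\Delta$. They give the required tangencies.
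\end{proof}

Now let $\Lambda\subset\V$ be a monodromy invariant lattice, and replace $\langle\ ,\ \rangle$ by any positive rational multiple that is integral on $\Lambda$. Hodge norms and intersection numbers are taken for this form. The compact 1-cycles of $\ell_\beta^\circ$ with coefficients in $\Lambda$ define an integral lattice in $H(\ell_\beta)$. Let $L$ be its intersection with $\W$; it consists of the classes of the cycles on which $\theta$ has period zero. By Proposition \ref{W}, Section \ref{K3} applies to $(\W,L,\eta)$.

\begin{defi}
Let $D$ be a component of $\Delta$, with monodromy $M$. If $M$ is unipotent, the size of $D$ for $\Lambda$ is the least nonzero value of $|\langle x,Mx\rangle|$, $x\in\Lambda$. Otherwise it is $|\langle x_1,x_2\rangle|$, where $x_1,x_2$ is a basis of $\Lambda\cap V_1$.
\end{defi}

\begin{prop}\label{atoms}
There is an absolute constant $\nu_0>0$ such that $\nu(\beta_0)\geq\nu_0$ for every tangency $\beta_0$ with a component of size at most $72$. If the component has unipotent monodromy and size $1$, then $\nu(\beta_0)\geq e^{-2\pi}$.
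\end{prop}
\begin{proof}
We use the coordinates (\ref{tangent}) and Proposition \ref{local}, with $\xi=\partial_n$. Let $k$ be the size.
\begin{itemize}
\item Case 1: $\gamma>1/2$

There is $x\in\Lambda$ with $|\langle x,Mx\rangle|=k$. If $M$ is not unipotent, we take a generator of $\Lambda\cap V_1$ over the principal ring $\Z[M_{|V_1}]$. Let $v$ be the figure eight around the two points $t=\pm\sqrt s$, with coefficient $x$. It has one crossing, where the coefficients are $x$ and $Mx$. So $|(v,v)|=2k$.

Up to sign, the periods on $v$ are the integrals over the segment $[-\sqrt s,\sqrt s]$ with coefficient $(M-1)x$. The period of $\theta$ is locally constant and tends to zero with $s$, so $v\in L$. By (\ref{asym}),
$$(v,\eta)=\int_{-\sqrt s}^{\sqrt s}(t^2-s)^{\gamma-1}(c+o(1))\,dt=s^{\gamma-1/2}(c'+o(1)),\qquad c'\neq0.$$
Hence $v\notin P$, and $R(v)=O(|s|^{2\gamma-1})$ by (\ref{growth}). In particular the period map is not constant. We apply (\ref{minor}) to $\{v,-v\}$, and use $E_1(x)\sim-\log x$ at $0$. We obtain
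$$\nu(\beta_0)\geq(2\gamma-1)e^{-2\pi k}.$$
Here $2\gamma-1\geq1/3$, and $2\gamma-1=1$ if $M$ is unipotent.

\item Case 2: $\gamma<1/2$

The monodromy is finite, so flat vectors have bounded Hodge norm. Then (\ref{asym}) gives $\|\theta(\partial_n)\|\geq c|u|^{\gamma-1}$. Integrating over $|t|\leq\frac12|s|^{1/2}$, we get $\|\eta\|^2\geq c'|s|^{2\gamma-1}$. As $G\geq0$, this gives $\nu(\beta_0)\geq\frac12-\gamma\geq\frac16$.

\item Case 3: $\gamma=1/2$

For $x\in\Lambda$ with $Mx=-x$, let $v(x)$ be a circle around both points $\pm\sqrt s$, with coefficient $x$. It can be moved off itself, so $(v(x),v(x))=0$. Computing on the circle $|t|=2|s|^{1/2}$, we see that the period of $\theta$ is zero. If $x\neq0$, the period of $\eta$ has a nonzero limit. So $x\mapsto v(x)$ is an injection into $L/P$.

Put $Y=-\log|s|$. We average the period of $\eta$ over the circles of the annulus $|s|^{1/3}\leq|t|\leq|s|^{1/4}$, for the measure $d\log|t|$. The Cauchy--Schwarz inequality gives
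$$R(v(x))\leq \frac{C_0}{Y}\,\sup\|x\|^2,$$
where the supremum is taken over the annulus and $C_0$ is an absolute constant.

If $N=0$, then $x$ runs over $\Lambda\cap V_1$. The Hodge norm on $V_1$ converges to a Euclidean norm for which this lattice has covolume $k$. If $N\neq0$, then $x$ runs over a group $\Z\delta$, and $N(\Lambda\cap V_1)=m\Z\delta$ with $m\geq1$. The nilpotent orbit theorem gives
$$\|\delta\|^2\sim\frac{2\pi k}{-m\log|u|},$$
and $-\log|u|\geq Y/3$ on the annulus when $s$ is small.

In both cases, for small $s$ there are at least $c_0Y$ nonzero vectors $x$ with $R(v(x))\leq1$, where $c_0>0$ is absolute because $k\leq72$. Again the period map is not constant, since $R(v(x))$ tends to zero. So (\ref{minor}) gives $G\geq c_0E_1(2\pi)Y$, and $\nu(\beta_0)\geq c_0E_1(2\pi)/2$.
\end{itemize}
\end{proof}

\section{Boundedness of the dimension}\label{fin}
When the polarization is not principal, the components of $\Delta$ need not all have small size for the same lattice. We will distribute them among the partial duals of the fibration.

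Choose a maximal monodromy invariant lattice $\Lambda\supset H_1(F,\Z)$ on which the polarization is integral. Let $e$ be the exponent of $\Lambda^\vee/\Lambda$; it divides $d_n$. It is squarefree, because if $q^2$ divided $e$ for a prime $q$, we could add $(e/q)\Lambda^\vee$ to $\Lambda$. For each divisor $m$ of $e$ we consider the lattice
$$\Lambda_m=\Lambda\cap m\Lambda^\vee,\quad\text{with the integral form }\frac1m\langle\ ,\ \rangle.$$
At a prime $q$ it coincides with $q\Lambda^\vee$ if $q$ divides $m$, and with $\Lambda$ otherwise. There are at most $2^r$ such lattices. For $e=2$ they correspond to a family of abelian varieties and to its dual, as in \cite{Menet}.

If a component $D$ has unipotent monodromy $M$, we write $(M-1)\Lambda=k_D\Z\delta$, with $\delta$ primitive in $\Lambda$ and $k_D\geq1$.

\begin{lemme}\label{dual}
For each component $D$ there is a divisor $m$ of $e$ such that the size of $D$ for $\Lambda_m$ is at most $k_D$ if $M$ is unipotent, and at most $72$ otherwise.
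\end{lemme}
\begin{proof}
If $M$ is unipotent, we define $m$ by $\langle\Lambda,\delta\rangle=m\Z$. It is the order of $\delta/m$ in $\Lambda^\vee/\Lambda$, so it divides $e$. We have $Mx=x\pm(k_D/m)\langle x,\delta\rangle\delta$. Since $\delta$ is primitive, $\langle\Lambda^\vee,\delta\rangle=\Z$. Arguing at each prime, we get $\langle\Lambda_m,\delta\rangle=m\Z$. So some $x\in\Lambda_m$ satisfies $\frac1m|\langle x,Mx\rangle|=k_D$.

Otherwise, 12 times the orthogonal projector onto $V_1$ is an integral polynomial in $M$. Let $k$ be the size of $D$ for $\Lambda$. The dual of $\Lambda\cap V_1$ is $\frac1k(\Lambda\cap V_1)$. It is also the projection of $\Lambda^\vee$, so $k$ divides $12e$. Let $m$ be the part of $k$ prime to 6. At the primes dividing $m$, the lattice $\Lambda\cap V_1$ is an orthogonal summand of $\Lambda$. It follows that $\Lambda_m\cap V_1=\Lambda\cap V_1$. The size for $\Lambda_m$ is therefore $k/m$, which divides 72.
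\end{proof}

The integers $k_D$ are bounded on average. We follow the method of \cite[Section 4]{FWZ1}, in a cruder form.

\begin{lemme}\label{width}
We have $\sum k_D\delta_D\leq24(n+1)$, the sum being taken over the components with unipotent monodromy.
\end{lemme}
\begin{proof}
On the completed vertical line, let $E$ be the bundle of locally square integrable sections of $F^1$. It has rank $n$ and $h^0(E\otimes K_{\PP^1})=1$, so $\deg E\leq n+1$ by Riemann--Roch.

By Zarhin's trick \cite{Zarhin}, the lattice $\Lambda^4\oplus(\Lambda^\vee)^4$ has an invariant principal polarization. After a base change of some degree $b$, we get a semistable family of principally polarized abelian varieties of dimension $8n$. Its Hodge bundle has degree at most $8b(n+1)$. By Shepherd-Barron's theorem \cite{SB}, the class $12\lambda-\partial$ is nef on the perfect cone compactification of $\mathcal A_{8n}$, where $\lambda$ is the Hodge class and $\partial$ the boundary. So $\partial$ has degree at most $96b(n+1)$ on our curve.

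Consider a point of $\ell_{\mathrm v}\cap D$. The monodromy there is given by a positive semidefinite integral matrix $Q$ of rank 8, divisible by $k_D$. It lies in a perfect cone, so $Q=\sum c_i\,l_il_i^{\,t}$ with $c_i>0$, where the $l_i$ are minimal vectors of a positive form $q$ of minimum 1. The points above it contribute $b\sum c_i=b\tr(qQ)$ to the degree of $\partial$. On the saturated lattice of rank 8 containing the $l_i$ we have $\det Q\geq k_D^8$. We also have $\det q\geq2^{-8}$, since the Hermite constant in dimension 8 is 2. Hence
$$\tr(qQ)\geq8(\det q\det Q)^{1/8}\geq4k_D.$$
The other points contribute nonnegatively, and the lemma follows.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $X$ be a primitive symplectic variety with an admissible Lagrangian fibration $\pi:X\to\PP(a_0,\dots,a_n)$. Let $r$ be the number of distinct primes dividing the degree of the polarization of the fibers. Then
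$$\dim X+\rk T_X\leq2^rC.$$
If moreover $\pi$ is nodal, then
$$\dim X+\rk T_X\leq535\,\max\left(\frac{a_{n-1}}{a_n},\frac12\right).$$
\end{thm}
\begin{proof}
Suppose first that $\pi$ is nodal. All the components have size 1 for $H_1(F,\Z)$. By Propositions \ref{mass} and \ref{atoms}, there are at most $\lfloor e^{2\pi}\rfloor=535$ tangencies. By Lemma \ref{count}, there are at least $(a_n/w)\delta_\Delta$ of them. Proposition \ref{vertical} gives the second inequality.

In general, Proposition \ref{vertical} gives $\delta_\Delta\geq n+1$, because $\rk T_X\geq2$. By Lemma \ref{width}, the components with $k_D>48$ account for at most $\delta_\Delta/2$ points of the vertical line. By Lemma \ref{dual}, each of the other components has size at most 72 for one of the lattices $\Lambda_m$. So for some $m$, the components of size at most 72 for $\Lambda_m$ account for at least $\delta_\Delta/2^{r+1}$ points. By Lemma \ref{count} they have at least as many tangencies.

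We apply Propositions \ref{mass} and \ref{atoms} with the lattice $\Lambda_m$, and obtain $\nu_0\delta_\Delta\leq2^{r+1}$. By Proposition \ref{vertical}, we can take $C=4/\nu_0$.
\end{proof}

\begin{cor}
For each $r$, the primitive symplectic varieties of all dimensions that have an admissible Lagrangian fibration, with at most $r$ primes dividing the degree of the polarization, form finitely many locally trivial deformation classes. In particular their Betti numbers are bounded.
\end{cor}
\begin{proof}
By \cite{EFGMS}, the primitive symplectic varieties of a fixed dimension with a Lagrangian fibration form finitely many such classes. Theorem \ref{main} leaves finitely many dimensions.
\end{proof}

We also obtain a version, in large dimension, of Hwang's theorem \cite{Hwang} for bases with isolated singularities.

\begin{cor}
Let $X\to B$ be a Lagrangian fibration with $\dim X\geq2^rC$. Then $B$ is not a cone $\PP(1^n,m)$ with $m\geq2$. If $B$ is a weighted projective space with isolated singularities, none of which lies on the discriminant, then $B=\PP^n$.
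\end{cor}
\begin{proof}
The cones satisfy condition (a) of Definition \ref{adm}. If $B$ has isolated singularities, its weights are pairwise coprime, so $a_{n-1}<a_n$ unless $B=\PP^n$. If (a) fails, then $a_{n-1}>1$. The point $(0:\dots:0:1:0)$ is then singular, and (b) holds.
\end{proof}

\textbf{Remark}:
\begin{itemize}
\item[1)] We expect the number 535 to be close to optimal. The singularity $x^2+y^3+z^7+t^{42}$ has Milnor number 492. Its deformations by monomials of lower degree form a weighted projective space of dimension 240, with largest weights 41 and 42. If the corresponding family of intermediate Jacobians has a symplectic compactification, as in \cite{LLX}, then its dimension is 480, and the count of Lemma \ref{count} is $492\cdot42/41=504$. We do not construct this compactification here.
\item[2)] The condition on the discriminant in Definition \ref{adm} (b) is used only in Lemma \ref{count}. We do not know whether it can be removed, nor whether the factor $2^r$ is necessary.
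\end{itemize}

\end{document}
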